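\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Metric spaces nonembeddable into Banach spaces with the Radon-Nikod\'ym property and analytic families of obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Ostrovskii proved that thick families of geodesics are not the only obstructions to bilipschitz embeddability of geodesic spaces into Banach spaces with the Radon-Nikod\'ym property (RNP). We prove the same for every analytic family of obstructions. Given such a family, we find an Ahlfors $2$-regular geodesic metric on the square for which the square contains no bilipschitz image of a member of the family and embeds into no space with the RNP. To do this we assign a metric on the square to each tree on $\N$. The square embeds into a reflexive space if the tree has an infinite branch, and into no space with the RNP otherwise. The construction also gives a complete geodesic plane which is locally bilipschitz equivalent to the Euclidean plane and embeds into no space with the RNP. This answers two questions of Gartland.

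\section{Introduction}

A Banach space $X$ has the Radon-Nikod\'ym property (RNP) if every Lipschitz map $[0,1]\to X$ is differentiable almost everywhere or, equivalently, if every uniformly bounded $X$-valued martingale converges in $L_1(X)$. Reflexive spaces have the RNP. See \cite[Chapter 5]{BL00} for these facts. All embeddings in this paper are bilipschitz, and a metric space is called {\it nonembeddable} if it does not embed into any Banach space with the RNP.\medskip

In response to a question of Johnson, Ostrovskii described the nonembeddable Banach spaces using the following notion. We take the version given in \cite{Ost14b}.

\begin{definition}\label{D:Thick}
Let $\Gamma$ be a nonempty family of isometric maps $[0,a]\to(M,d)$ with common endpoints. It is a {\it thick family of geodesics} if for some $\alpha>0$ the following holds. Given $g\in\Gamma$ and a finite set $R\subset[0,a]$, there are $\widetilde g\in\Gamma$ and $0=q_0<s_1<q_1<\dots<s_k<q_k=a$ such that
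\[
R\subset\{q_0,\dots,q_k\},\qquad g(q_i)=\widetilde g(q_i)\ \text{ for all }i,\qquad \sum_{i=1}^k d(g(s_i),\widetilde g(s_i))\ge\alpha .
\]
\end{definition}

A Banach space fails the RNP exactly when it contains a bilipschitz image of a thick family of geodesics \cite{Ost14a}. The problem of describing all nonembeddable {\it metric} spaces was raised in \cite{Ost14b}, whose main result rules out the first candidate for an answer.

\begin{theorem}[\cite{Ost14b}]\label{T:Ost}
There is a nonembeddable geodesic metric space containing no bilipschitz image of a thick family of geodesics.
\end{theorem}

The example is the Heisenberg group, which is nonembeddable by \cite{CK06,LN06}. It is an instance of a second kind of obstruction, which comes from differentiation \cite{CK09}. In this direction Caama\~no, Eriksson-Bique and Soultanis \cite{CES26} recently proved that every Lipschitz differentiability space which is not countably rectifiable is nonembeddable. Gartland \cite{Gar19} showed that thick families also lead to a weak form of differentiation, and asked whether a differentiation criterion characterizes nonembeddable spaces. On the positive side, complete purely $1$-unrectifiable spaces embed isometrically into spaces with the RNP \cite{AGPP22}.\medskip

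These results leave open the possibility that a longer list of forbidden subspaces solves the problem. We show that no analytic list does.

\begin{definition}\label{D:Analytic}
Let $\N=\{0,1,2,\dots\}$, and regard the metrics on $\N$ as points of the Polish space $\R^{\N\times\N}$. A family $\mathcal F$ of infinite separable metric spaces is {\it analytic} if there is an analytic set $\mathcal B$ of metrics on $\N$ such that the completions of the members of $\mathcal F$ are, up to isometry, exactly the completions of the spaces $(\N,\rho)$, $\rho\in\mathcal B$.
\end{definition}

Countable families are analytic, and so are countable unions of analytic families. Our reference for descriptive set theory is \cite{Kec95}.\medskip

Call a metric on $[0,1]^2$ {\it tame} if it is geodesic, induces the usual topology, is bilipschitz equivalent to the Euclidean metric on $[0,1]\times[\varepsilon,1]$ for every $\varepsilon\in(0,1)$, and is Ahlfors $2$-regular. The last condition means that some Borel measure gives mass comparable to $R^2$ to all balls whose radius $R$ is at most the diameter. Here is the main result.

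\begin{theorem}\label{T:main}
Let $\mathcal F$ be an analytic family of metric spaces, none of which embeds into a reflexive Banach space. Then there is a tame metric $d$ such that the space $([0,1]^2,d)$
\begin{itemize}
\item contains no bilipschitz image of a member of $\mathcal F$;
\item does not embed into any Banach space with the RNP.
\end{itemize}
\end{theorem}

In particular the theorem applies to every analytic family of nonembeddable spaces. Some restriction on the family is necessary, as the family of all separable nonembeddable spaces shows. Theorem \ref{T:Ost} is a special case, by the next observation.

\begin{proposition}\label{P:Thick}
There is an analytic family $\mathcal F_0$ of nonembeddable spaces such that the union of the geodesics of any thick family contains an isometric copy of a member of $\mathcal F_0$.
\end{proposition}

Thus one compact, geodesic, countably $2$-rectifiable nonembeddable space can avoid all thick families, the Heisenberg group, and any further sequence of nonembeddable spaces chosen in advance.\medskip

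By a {\it tree} we mean a nonempty set of strictly increasing finite sequences $b=(b(0),\dots,b(k-1))$ in $\N$ which is closed under passing to initial segments. Trees form a compact metrizable space under pointwise convergence of indicator functions. A tree is {\it well-founded} if it has no infinite branch. The set of well-founded trees is not analytic, since its complement is a complete analytic set \cite[Theorem 27.1]{Kec95}. (The substitution $b(n)=n+s_0+\dots+s_n$ identifies trees of arbitrary sequences with ours.) We derive Theorem \ref{T:main} from the following statement.

\begin{theorem}\label{T:Trees}
One can assign a tame metric $d_T$ to each tree $T$ so that the spaces $M_T=([0,1]^2,d_T)$ have the following properties.
\begin{itemize}
\item[{\bf (a)}] The function $(T,\xi,\xi')\mapsto d_T(\xi,\xi')$ is Borel.
\item[{\bf (b)}] If $T$ has an infinite branch, then $M_T$ embeds into a reflexive Banach space with distortion at most $16000$.
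\item[{\bf (c)}] If $T$ is well-founded and $m\ge1$, then every embedding of the rectangle $[0,1]\times[2^{-m},2^{1-m}]\subset M_T$ into a Banach space with the RNP has distortion at least $2^{m-1}$. Hence $M_T$ is nonembeddable.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\mathcal B$ be as in Definition \ref{D:Analytic}. Since $M_T$ is complete, a member of $\mathcal F$ embeds into $M_T$ if and only if there are $\rho\in\mathcal B$, an integer $k\ge1$ and a sequence $(\xi_i)$ in $[0,1]^2$ such that
\[
k^{-1}\rho(i,i')\le d_T(\xi_i,\xi_{i'})\le k\rho(i,i')\qquad(i,i'\in\N).
\]
By {\bf (a)} the set of such trees $T$ is analytic. By {\bf (b)} it consists of well-founded trees. It therefore omits some well-founded tree $T$, and by {\bf (c)} we may take $d=d_T$.
\end{proof}

Gartland \cite[Questions 1.1 and 1.2]{Gar20} asked whether a complete metric space must embed into a space with the RNP if it does so locally, and whether a metric space must embed if all of its compact subsets do. For complete discrete spaces the answer is positive by \cite{AGPP22}. In general both answers are negative.

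\begin{corollary}\label{C:Plane}
There is a complete geodesic metric on $\R^2$ which induces the usual topology, is bilipschitz equivalent to the Euclidean metric on every compact set, and makes $\R^2$ nonembeddable.
\end{corollary}

In particular, criteria which exclude local embeddings, as the differentiation criteria do, cannot detect all complete nonembeddable spaces.

\begin{remark}
The proof of Theorem \ref{T:main} is not limited to forbidden subspaces. It shows that any analytic condition on metric spaces which implies nonembeddability fails for some nonembeddable tame square. In contrast, failure of the RNP is an analytic condition on separable Banach spaces \cite{Bos02}.
\end{remark}

\begin{remark}
Todor\v cevi\'c and Vidny\'anszky \cite{TV21} used a complexity argument, involving domination of sequences of integers, to rule out a simple list of obstructions for a coloring problem. We follow the same general strategy. The analyticity of bilipschitz embeddability was used for classes of Banach spaces in \cite{MS17}. Deformations of Euclidean metrics with no embeddings into finite-dimensional spaces go back to Semmes \cite{Sem96} and Laakso \cite{Laa02}. Our deformation is built from finite Riesz-type products. The two main external tools are Pt\'ak's lemma \cite{Pta63} and the interpolation method of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP74}.
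\end{remark}

\section{Proof of Theorem \ref{T:Trees}}

Fix a tree $T$. Points of the square are written $(t,y)$, and $|V|$ is the Lebesgue measure of $V\subset\R$.\medskip

\noindent{\bf Outline.} Horizontal segments keep their lengths, while vertical lengths are measured with a density depending on $t$. This makes certain horizontal lines oscillate between their neighbors. Each oscillation has a type $n\in\N$, and its slope is proportional to $2^{-n}$. An embedding with small distortion cannot straighten all the oscillating lines, so we can pass to a thin band around a line which it bends. The construction is repeated in that band. If the target has the RNP, the types met along the resulting nested bands tend to infinity.

We count these types, and use the counts and $T$ to decide which types occur in the next band. For well-founded $T$ the rule prevents the types from tending to infinity. An infinite branch of $T$, on the other hand, selects a small proportion of the oscillations to be straightened, after which each type occurs only boundedly many times along each line.\medskip

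\noindent{\bf Choice of types.} For $\beta\in\N^\N$ and a finite or infinite sequence $b$ put
\[
S(b,\beta)=\{n:\ b(n)\text{ is defined and } b(n)\le\beta(n)\}.
\]
For $m\ge1$, an {\it $m$-scheme} is a sequence $\lambda=(\lambda_1,\dots,\lambda_m)$ of finitely supported probability measures on $\N$ with rational values such that
\begin{equation}\label{E:Order}
\min\supp\lambda_r\ge\max\supp\lambda_{r+1}\qquad(1\le r<m).
\end{equation}
For each $m$ we fix an enumeration of the $m$-schemes which does not depend on $T$. A scheme is {\it $\beta$-admissible} if
\[
\lambda_r(S(b,\beta))\le 1/m\qquad\text{for all }b\in T\text{ and }1\le r\le m.
\]
For a given scheme this condition involves only finitely many values of $\beta$.

\begin{lemma}\label{L:Scheme}
A $\beta$-admissible $m$-scheme exists if $\beta$ is bounded. If $T$ is well-founded, one exists for every $\beta$.
\end{lemma}

\begin{proof}
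We always have $b(n)\ge n$. So for bounded $\beta$ we can take all $\lambda_r$ equal to the point mass at some $n>\sup\beta$.

For the second claim we use Pt\'ak's lemma \cite{Pta63}. It concerns a family $\mathcal G$ of finite subsets of an infinite set $H$ which is closed under taking subsets. It says that if $\inf_\nu\sup_{G\in\mathcal G}\nu(G)>0$, where $\nu$ runs over the finitely supported probability measures on $H$, then some infinite subset of $H$ has all its finite subsets in $\mathcal G$.

Let $H$ be a tail of $\N$, and let $\mathcal G$ consist of the subsets of the sets $H\cap S(b,\beta)$, $b\in T$. Suppose that the infimum is positive. Then there are $n_1<n_2<\cdots$ and $b_k\in T$ with $b_k(n_i)\le\beta(n_i)$ for $i\le k$. Since $b_k$ is increasing, $b_k(n)\le\beta(n_i)$ whenever $n\le n_i$ and $i\le k$. Hence a subsequence of $(b_k)$ converges pointwise to an infinite branch of $T$, a contradiction.

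So the infimum is zero. By approximation, each tail carries a finitely supported rational probability measure $\nu$ with $\nu(S(b,\beta))\le1/m$ for all $b\in T$. Now choose $\lambda_m,\lambda_{m-1},\dots,\lambda_1$ in this order.
\end{proof}

\noindent{\bf Patterns.} Suppose that integers $j\ge m\ge1$, an $m$-scheme $\lambda$ and a number $\ell\in(0,1]$ are given. Let $N=\max\supp\lambda_1$ and
\[
A=2^{3m+5}.
\]
Let $P$ be the least integer such that $P\ge2^{j+N}A^3$ and all the numbers $P\lambda_r(\{n\})$ are integers. Note that $P$ does not depend on $\ell$. Put $h_r=\ell(2P)^{-r}$.

We define closed intervals called strips and cells. The only {\it strip of rank $0$} is $[0,\ell]$. For $r=1,\dots,m$, divide each strip of rank $r-1$ into $P$ equal {\it cells of rank $r$}. Give the {\it type} $n$ to exactly $P\lambda_r(\{n\})$ of these $P$ cells, the types being nondecreasing from left to right. The two halves of a cell of rank $r$ are the {\it strips of rank $r$}. They have length $h_r$ and inherit the type of the cell.

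The endpoints of the strips of rank $m$ are called {\it marks}. For a mark $z$, let $\type(z)$ be the largest type of a strip of positive rank having $z$ as an endpoint. Then
\begin{equation}\label{E:Type}
\type(z)\le n\quad\text{if $z$ is an interior point of a cell of type $n$.}
\end{equation}
Indeed, a strip with endpoint $z$ is then either a half of this cell or has larger rank, and in the second case \eqref{E:Order} applies.

Let $\varphi:\R\to[-1,1]$ be the $A$-Lipschitz function defined by
\[
\varphi(t)=\min\{1,At,A(1-t)\}\ \text{ for }t\in[0,1],\qquad \varphi(t+1)=-\varphi(t).
\]
For a strip $Q$ of rank $r\ge1$ and type $n$ put
\[
L_Q=A^22^nh_r,\qquad a_Q(t)=1\pm\tfrac12\varphi(t/L_Q),
\]
with the plus sign for the left half of a cell and the minus sign for the right half. The choice of $P$ and \eqref{E:Order} give
\begin{equation}\label{E:L}
L_Q\le\frac{2^{-j}}A,\qquad L_Q\le\frac{L_{Q'}}{2P}\quad\text{if }1\le\operatorname{rank}Q'<\operatorname{rank}Q.
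\end{equation}
Let $w_Q$ be the product of the functions $a_{Q'}$ over all strips $Q'\supseteq Q$ of positive rank, so that $w_{[0,\ell]}=1$. If $z$ is not a mark, put $a_r(t,z)=a_Q(t)$, where $Q\ni z$ has rank $r$, and
\[
w(t,z)=\prod_{r=1}^m a_r(t,z)\in[2^{-m},(3/2)^m].
\]
The factor $a_r(t,\cdot)$ has mean $1$ on each cell of rank $r$, and the preceding factors are constant there. Hence for a strip $Q$ of rank $r$
\begin{equation}\label{E:Mass}
\int_Q w(t,z)\,dz=h_rw_Q(t).
\end{equation}
We call this collection of objects the {\it pattern} with data $(m,j,\lambda,\ell)$.\medskip

\noindent{\bf Boxes.} We define recursively closed subintervals of $[0,1]$ called {\it boxes}. Each box $J$ carries a number $m$, a {\it generation} $j\ge m$, and a bounded sequence $\beta_J\in\N^\N$. The initial boxes are $J^m=[2^{-m},2^{1-m}]$, $m\ge1$, with the number $m$, generation $m$, and $\beta_{J^m}=0$.

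Given a box $J$, let $\lambda$ be the first $\beta_J$-admissible $m$-scheme. Take the pattern with data $(m,j,\lambda,\ell)$, where $\ell$ is determined by $\ell+h_m/A=|J|$. Replace every mark $z$ of $[0,\ell]$, including $0$ and $\ell$, by a closed interval $J_z$. These intervals are to have equal lengths and total length $h_m/A$. The result is an interval of length $|J|$, which we identify with $J$ by translation. The intervals $J_z$ are new boxes, the {\it children} of $J$. They have the same $m$, generation $j+1$, and
\begin{equation}\label{E:Count}
\beta_{J_z}(n)=\begin{cases}\beta_J(n)+1&\text{if }n\ge\type(z),\\ \beta_J(n)&\text{otherwise.}\end{cases}
\end{equation}
Let $E_J$ be $J$ with its children removed. Let $\pi_J:[0,1]\to[0,\ell]$ be given by $\pi_J(y)=|E_J\cap[0,y]|$. This map collapses $J_z$ to $z$ and translates the components of $E_J$ onto the interiors of the strips of rank $m$.

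There are finitely many boxes of generation $j$, each of length at most $2^{-j}$. The children of a box occupy at most half of it, so the disjoint sets $E_J$ cover almost all of $[0,1]$. Let $\mu_t$ be the absolutely continuous measure on $[0,1]$ whose density on $E_J$ is $w_J(t,\pi_J(y))$, where $w_J$ is the function $w$ of the pattern of $J$. By \eqref{E:Mass} we have $\mu_t(E_J)=|E_J|$. Consequently
\[
\mu_t(J)=|J|\quad\text{for every box $J$ and every $t$.}
\]

\noindent{\bf The metric.} The {\it cost} of a horizontal segment is its Euclidean length, and the cost of $\{t\}\times[y,y']$ is $\mu_t([y,y'])$. Let $d_T(\xi,\xi')$ be the infimum of the total costs of paths from $\xi$ to $\xi'$ in the square consisting of finitely many horizontal and vertical segments.

The Euclidean nearest point retraction onto a closed rectangle with sides parallel to the axes does not increase costs. So distances in such a rectangle can be computed inside it. On $[0,1]\times[2^{-m},1]$ the density lies between $2^{-m}$ and $2^m$, and therefore $d_T$ is bilipschitz equivalent to the Euclidean metric there. Any two distinct points remain distinct under the retraction onto one of these rectangles, so $d_T$ is a metric.

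Since $\mu_t$ has no atoms, the identity map from the Euclidean square to $M_T$ is continuous, and hence is a homeomorphism. The $d_T$-length of a segment is at most its cost. Thus $M_T$ is a compact length space, and so it is geodesic \cite[I.3.7]{BH99}. Ahlfors regularity is checked after Lemma \ref{L:Box}.\medskip

\noindent{\bf Proof of (a).} For fixed $\beta$ and $\lambda$, the set of trees for which $\lambda$ is $\beta$-admissible is closed. By induction on $j$, the space of trees splits into countably many Borel sets on each of which the boxes of generation at most $j$ and their patterns do not depend on $T$. Now
\[
\mu_t([0,y])=\sum_J\int_0^{\pi_J(y)}w_J(t,z)\,dz .
\]
Summing by generations, we see that this is a Borel function of $T$. It is continuous in $(t,y)$, since the terms are continuous and bounded by $|E_J|$. So for points $\xi,\xi'$ with rational coordinates it suffices to use paths with rational corners, and $d_T(\xi,\xi')$ is Borel in $T$. As $d_T$ is continuous in $(\xi,\xi')$, statement {\bf (a)} follows.\medskip

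\noindent{\bf Coordinate functions.} Fix a pattern and a set $S\subset\N$ such that
\begin{equation}\label{E:Small}
\lambda_q(S)\le1/m\qquad(1\le q\le m).
\end{equation}
The oscillations with types in $S$ are the ones to be straightened. For an integer $r\ge0$ and $1\le q\le m$ put
\[
a_q^{(r)}(t,z)=\begin{cases}\frac12&\text{if $q\ge r$ and the cell of rank $q$ containing $z$ has type in $S$,}\\ a_q(t,z)&\text{otherwise,}\end{cases}
\]
and let $w^{(r)}=\prod_{q=1}^ma_q^{(r)}$. Clearly $a_q/3\le a_q^{(r)}\le a_q$. If $q\ge r$, the mean of $a_q^{(r)}(t,\cdot)$ on each strip of rank $q-1$ is $1-\lambda_q(S)/2$. So for every strip $Q$ of rank $p\ge r-1$
\begin{equation}\label{E:Mean}
\frac1{|Q|}\int_Q\prod_{q>p}a_q^{(r)}(t,z)\,dz=\prod_{q>p}\Big(1-\frac{\lambda_q(S)}2\Big)\ge\frac12 .
\end{equation}

The {\it window of rank $0$} is $[0,\ell]$. For $1\le r\le m$, a {\it window of rank $r$} is a union of two adjacent cells of rank $r$. For a window $U$ of rank $r$ let
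\[
g_U(t,z)=\int_{U\cap[0,z]}w^{(r)}(t,\zeta)\,d\zeta\qquad(0\le z\le\ell).
\]

\begin{lemma}\label{L:Coord}
{\rm (i)} Let $0\le k\le j$. Suppose that every cell having $z$ as an interior point has type in $S\cup[k,\infty)$. Then $g_U(\cdot,z)$ is $2^{-k}$-Lipschitz for every window $U$. In particular, $g_U(\cdot,z)$ is always $1$-Lipschitz.

{\rm (ii)} For every $t$ and every interval $V=[z,z']\subset[0,\ell]$,
\[
\frac1{108}\int_Vw(t,\zeta)\,d\zeta\le\max_U|g_U(t,z')-g_U(t,z)|\le\int_Vw(t,\zeta)\,d\zeta .
\]
\end{lemma}

\begin{proof}
(i) Let $U$ have rank $r$. The function $g_U(\cdot,z)$ is continuous and piecewise smooth, and its derivative is the sum over $q=1,\dots,m$ of the terms
\begin{equation}\label{E:Term}
\int_{U\cap[0,z]}\partial_ta_q^{(r)}\prod_{p\ne q}a_p^{(r)}\,d\zeta .
\end{equation}
On a cell of rank $q$ and type $n$ the absolute value of the integrand is at most $2^{m-n}/(2Ah_q)$. If $q<r$, then $|U|=4h_r\le2h_q/P$, so the absolute value of \eqref{E:Term} is at most $2^m/(AP)\le2^{m-k}/A$.

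If $q\ge r$, then $U$ is a union of cells of rank $q$, and the integral over each whole cell vanishes. Indeed, the factors with $p<q$ are constant on the cell, the factor $\partial_ta_q^{(r)}$ takes opposite values on its halves, and by \eqref{E:Mean} the product of the remaining factors has the same integral over both halves. So only a cell having $z$ as an interior point can contribute. It contributes zero if its type is in $S$, and otherwise at most $2^{m-k}/A$ in absolute value. Since $m2^m\le A$, this proves (i).

(ii) The upper estimate follows from $0\le w^{(r)}\le w$. For the lower one, let $r\le m$ be the largest integer with $|V|\le h_r$. Then $V$ lies in a window $U$ of rank $r$, and
\[
g_U(t,z')-g_U(t,z)=\int_Vw^{(r)}\ge\frac1{27}\int_Vw^{(r+3)} .
\]
If $r+3>m$, then $w^{(r+3)}=w$ and we are done. Otherwise $|V|>h_{r+1}=2Ph_{r+2}$. Let $V'$ be the union of the strips of rank $r+2$ contained in $V$. Then $|V\setminus V'|\le|V|/P$, so
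\[
\int_{V\setminus V'}w\le\frac{4^m}P\int_Vw\le\frac12\int_Vw .
\]
By \eqref{E:Mass} and \eqref{E:Mean}, $\int_Qw^{(r+3)}\ge\frac12\int_Qw$ for each strip $Q$ of rank $r+2$. Hence $\int_Vw^{(r+3)}\ge\frac14\int_Vw$.
\end{proof}

\begin{lemma}\label{L:Box}
For every $t$ and every closed interval $V\subset[0,1]$ there is a box $J$ with $\mu_t(V\cap E_J)\ge\mu_t(V)/24$.
\end{lemma}

\begin{proof}
We may assume that $|V|>0$. Let $m$ be the least integer with $|V\cap J^m|>0$. If $V$ extends below $J^{m+1}$, it contains $J^{m+1}$, whose measure equals that of $[0,2^{-m-1}]$. So in all cases one of $V\cap J^m$ and $V\cap J^{m+1}$ carries at least a third of $\mu_t(V)$.

Call an interval $I$ {\it simple} if $\mu_t(I\cap E_J)\ge\mu_t(I)/2$ for some box $J$. It now suffices to show that a nondegenerate closed interval $V$ contained in a box is a union of at most four simple intervals. Subintervals of components of $E_J$ are simple. So is every subinterval of $J$ containing a component of $E_J$, because the component has measure at least $2^{-m}h_m$ and the children of $J$ have total measure $h_m/A$. In particular, boxes are simple.

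Let $J$ be the smallest box containing $V$. If $V$ is not simple, it meets exactly one child $J'$ of $J$, and $V\setminus J'$ consists of at most two simple intervals. The interval $V'=V\cap J'$ contains an endpoint of $J'$. If $V'$ is a point, it is simple. Otherwise let $J''$ be the smallest box containing $V'$. Then $V'$ contains an endpoint of $J''$. The child of $J''$ at this endpoint does not contain $V'$, so it is contained in $V'$. Thus either $V'$ contains a component of $E_{J''}$, or it is the union of this child and a subinterval of a component. In both cases $V'$ is a union of at most two simple intervals.
\end{proof}

Suppose that for each box $J$ we have chosen a set $S=S_J$ satisfying \eqref{E:Small} for its pattern. For each window $U$ of this pattern put
\[
G_{J,U}(t,y)=g_U(t,\pi_J(y)).
\]
The integral of $w_J(t,\cdot)$ over $[\pi_J(y),\pi_J(y')]$ equals $\mu_t([y,y']\cap E_J)$. So, with $K=24\cdot108=2592$, the two lemmas give for $y<y'$
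\begin{align}
\sum_J\max_U|G_{J,U}(t,y')-G_{J,U}(t,y)|&\le\mu_t([y,y']),\label{E:Upper}\\
\sup_{J,U}|G_{J,U}(t,y')-G_{J,U}(t,y)|&\ge\mu_t([y,y'])/K.\label{E:Lower}
\end{align}
By Lemma \ref{L:Coord}(i) and \eqref{E:Upper}, every $G_{J,U}$ is $1$-Lipschitz on $M_T$.\medskip

\noindent{\bf Ahlfors regularity.} Taking all $S_J$ empty, we obtain
\[
\mu_t([y,y'])\le K\,d_T((t,y),(t,y')).
\]
Consider the measure $d\mu_t(y)\,dt$ and the closed ball with center $(t,y)$ and radius $R\le2$; the diameter of $M_T$ is at most $2$. Write $[y,y']$ for the interval between $y$ and $y'$ in either order. The ball contains all $(t',y')$ with $|t-t'|\le R/2$ and $\mu_{t'}([y,y'])\le R/2$. Each of its points satisfies $|t-t'|\le R$ and $\mu_{t'}([y,y'])\le2KR$. So its measure lies between $R^2/4$ and $8KR^2$, and $d_T$ is tame.\medskip

\noindent{\bf Proof of (b).} Let $b$ be an infinite branch of $T$, and put $S_J=S(b,\beta_J)$. Admissibility, applied to a long initial segment of $b$, shows that \eqref{E:Small} holds.

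For $j\ge1$ let $Z_j$ be the finite-dimensional $\ell_\infty$-space indexed by the pairs $(J,U)$ with $J$ of generation $j$, and let $\Phi_j:M_T\to Z_j$ have coordinates $G_{J,U}$. Put $Z_0=\R$ and $\Phi_0(t,y)=t$. Let $Z$ be the $c_0$-sum of the spaces $Z_j$. Since $\|\Phi_j\|\le2^{-j}$ everywhere, $\Phi=(\Phi_j)_{j\ge0}$ is a $1$-Lipschitz map into $Z$, and $\Phi(0,0)=0$.

Let $C$ be the set of all sequences $x=(x_j)$, with $x_j$ in the unit ball of $Z_j$, such that
\[
\#\{j:\|x_j\|>2^{-k}\}\le2^k+1+\sum_{n<k}b(n)\qquad\text{for all }k\in\N .
\]
This set is compact in the product topology and lies in the unit ball $B_Z$. On $B_Z$ the product topology is the weak topology, so $C$ is weakly compact.

We claim that the increment of $\Phi$ along a horizontal or vertical segment, divided by the cost of the segment, is an element $x$ of $C$. For a vertical segment \eqref{E:Upper} gives $\sum_j\|x_j\|\le1$, which is enough.

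Consider a horizontal segment at height $y$, and fix $k\ge1$. Suppose that $j\ge k$ and $\|x_j\|>2^{-k}$. By Lemma \ref{L:Coord}(i) there is a box $J$ of generation $j$ such that $\pi_J(y)$ is an interior point of a cell whose type $n$ satisfies $n<k$ and $n\notin S_J$. The last condition means that $\beta_J(n)<b(n)$. Also $0<\pi_J(y)<\ell$, so $y$ is an interior point of $J$.

The boxes having $y$ as an interior point form a finite or infinite chain, each being a child of the preceding one. Unless $J$ is the last of them, the next one is $J_z$ with $z=\pi_J(y)$. Then \eqref{E:Type} and \eqref{E:Count} give $\beta_{J_z}(n)=\beta_J(n)+1$. The value at $n$ is nondecreasing along the chain, so it can increase from a value below $b(n)$ at most $b(n)$ times. Adding the indices $j<k$ and the possible last box, we find at most $k+1+\sum_{n<k}b(n)$ indices with $\|x_j\|>2^{-k}$. This proves the claim.

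By \cite[Lemma 1]{DFJP74} there is a linear subspace $Y\subset Z$, with a norm making it a reflexive Banach space, such that
\[
C\subset B_Y\subset3B_Z .
\]
Here the lemma is applied to the closed absolutely convex hull $W$ of $C$, which is weakly compact by Krein's theorem. The second inclusion holds because the construction places $B_Y$ in the closure of $2W+\frac12B_Z$.

By the claim, $\Phi$ is a $1$-Lipschitz map from $M_T$ into $Y$. Let $\xi=(t,y)$ and $\xi'=(t',y')$ with $y\le y'$, and let $\delta=\|\Phi(\xi)-\Phi(\xi')\|_Z$. Then $|t-t'|\le\delta$, and so $\|\Phi(t,y)-\Phi(t,y')\|_Z\le2\delta$. By \eqref{E:Lower},
\[
d_T(\xi,\xi')\le|t-t'|+\mu_t([y,y'])\le(2K+1)\delta\le3(2K+1)\|\Phi(\xi)-\Phi(\xi')\|_Y .
\]
Since $3(2K+1)=15555$, statement {\bf (b)} follows.\medskip

\noindent{\bf Proof of (c).} Fix $m$. Suppose that $X$ is a Banach space and that $f:[0,1]\times J^m\to X$ satisfies
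\begin{equation}\label{E:f}
D^{-1}d_T(\xi,\xi')\le\|f(\xi)-f(\xi')\|\le d_T(\xi,\xi'),\qquad D<2^{m-1}.
\end{equation}
Write $\Delta_Lu(t)=u(t+L)-2u(t)+u(t-L)$. We measure the bending of the line at height $y$ on the scale $L$ by
\[
\omega(y,L)=\frac1L\int_L^{1-L}\|\Delta_Lf(\cdot,y)(t)\|\,dt .
\]

\begin{lemma}\label{L:Bend}
For every box $J\subset J^m$ of generation $j$ there are a mark $z$ and a number $L\in(0,2^{-j}]$ such that
\[
\omega(y,L)\ge A^{-3}2^{-\type(z)}\qquad\text{for all }y\in J_z .
\]
\end{lemma}

\begin{proof}
Assume the contrary. Let $y_z$ be the lower endpoint of $J_z$, and put $f_z(t)=f(t,y_z)$. For a strip $Q=[z,z']$ of rank $r$ let $u_Q=(f_{z'}-f_z)/h_r$. The children of $J$ have total measure $h_m/A$, so \eqref{E:Mass} gives
\begin{equation}\label{E:u}
\|u_Q(t)\|\le w_Q(t)+1/A\le2^m .
\end{equation}

Let $Q$ have rank $r\ge1$ and type $n$, and let $z$ be one of its endpoints. Then $\type(z)\ge n$. By our assumption and \eqref{E:L}, there is $y\in J_z$ with $L_Q\,\omega(y,L_Q)\le h_r/A$. Also $\|f(t,y)-f_z(t)\|\le h_r/A$ for all $t$. So the integral of $\|\Delta_{L_Q}f_z\|$ over $[L_Q,1-L_Q]$ is at most $5h_r/A$. Using both endpoints, we get
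\begin{equation}\label{E:Second}
\int_{L_Q}^{1-L_Q}\|\Delta_{L_Q}u_Q(t)\|\,dt\le\frac{10}A .
\end{equation}

We show that, up to small errors, each rank improves the bound \eqref{E:u} by a factor of $2$. For $0\le r\le m$ and strips $Q$ of rank $r$ put
\[
I_r=\Big[\frac{m-r}{4m},\,1-\frac{m-r}{4m}\Big],\qquad x_Q=\big(\|u_Q\|-2^{r-m}w_Q\big)_+,\qquad e_r=\max_Q\int_{I_r}x_Q\,dt .
\]
By \eqref{E:u}, $e_m\le1/A$. We claim that
\begin{equation}\label{E:Rec}
e_{r-1}\le2e_r+c\qquad(1\le r\le m),\qquad\text{where }c=2^{m+3}/A .
\end{equation}

Let $Q^*$ be a strip of rank $r-1$, let $Q\subset Q^*$ be a strip of rank $r$, and put
\[
L=L_Q,\qquad v_Q=\big(\|u_Q\|-2^{r-1-m}w_{Q^*}\big)_+ .
\]
If $t\in I_{r-1}$, then $t\pm L\in I_r$, because $L\le1/A\le1/(4m)$. By \eqref{E:L}, each factor of $w_{Q^*}$ changes by at most $A/(4P)$ when $t$ changes by $L$. Therefore
\[
|w_{Q^*}(t\pm L)-w_{Q^*}(t)|\le\frac{m2^mA}{4P}\le\frac1A .
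\]
Recall that $w_Q=a_Qw_{Q^*}$. There are three cases for $t\in I_{r-1}$.
\begin{itemize}
\item If $a_Q(t)=\frac12$, then $v_Q(t)=x_Q(t)$.
\item If $a_Q(t)=\frac32$, then $a_Q(t\pm L)=\frac12$. The identity $2u_Q(t)=u_Q(t+L)+u_Q(t-L)-\Delta_Lu_Q(t)$ gives
\[
v_Q(t)\le\frac{x_Q(t+L)+x_Q(t-L)}2+\frac1A+\frac12\|\Delta_Lu_Q(t)\| .
\]
\item Otherwise $t/L$ is within $1/A$ of an integer. Such $t$ form a set of measure at most $4/A$, and $v_Q(t)\le2^m$ by \eqref{E:u}.
\end{itemize}
Integrating and using \eqref{E:Second}, we obtain
\[
\int_{I_{r-1}}v_Q\,dt\le2e_r+\frac{6+4\cdot2^m}A\le2e_r+c .
\]
The function $u_{Q^*}$ is the average of the $2P$ functions $u_Q$ with $Q\subset Q^*$. By convexity, $x_{Q^*}$ is at most the average of the corresponding $v_Q$. This proves \eqref{E:Rec}.

It follows that $e_0\le2^m(e_m+c)\le2^{m+1}c=2^{-m-1}$. Since $|I_0|=\frac12$, there is $t$ with $x_{[0,\ell]}(t)\le2^{-m}$. For this $t$,
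\[
\|f(t,y_\ell)-f(t,y_0)\|\le2^{1-m}\ell .
\]
But $d_T((t,y_\ell),(t,y_0))\ge\ell$, because the $1$-Lipschitz function $G_{J,[0,\ell]}$, formed with $S_J=\emptyset$, takes the values $\ell$ and $0$ at these points. This contradicts \eqref{E:f}.
\end{proof}

Now let $T$ be well-founded and let $X$ have the RNP. Starting from $J^{(0)}=J^m$, apply Lemma \ref{L:Bend} repeatedly. We get boxes $J^{(i)}$ and numbers $L_i\le2^{-m-i}$, where $J^{(i+1)}$ is the child of $J^{(i)}$ at a mark of some type $n_i$. The common point $y$ of these boxes satisfies
\[
\omega(y,L_i)\ge A^{-3}2^{-n_i}\qquad\text{for all }i,
\]
and $A$ does not depend on $i$. The Lipschitz map $f(\cdot,y)$ is differentiable almost everywhere. By dominated convergence, $\omega(y,L)\to0$ as $L\to0$. Hence $n_i\to\infty$.

By \eqref{E:Count}, $\beta_{J^{(i)}}(n)=\#\{k<i:n_k\le n\}$. So for each $n$ this number is eventually equal to a constant $\beta(n)$. By Lemma \ref{L:Scheme} there is a $\beta$-admissible $m$-scheme $\lambda$. Its admissibility involves finitely many coordinates, so $\lambda$ is $\beta_{J^{(i)}}$-admissible for all large $i$. For such $i$ the scheme used in $J^{(i)}$ is $\lambda$ or one of its finitely many predecessors in the enumeration. The types in these schemes are bounded, which contradicts $n_i\to\infty$. Thus \eqref{E:f} is impossible. This proves {\bf (c)} and completes the proof of Theorem \ref{T:Trees}.\qed

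\section{Proofs of Proposition \ref{P:Thick} and Corollary \ref{C:Plane}}

\begin{proof}[Proof of Proposition \ref{P:Thick}]
We use a binary selection of geodesics as in \cite{Ost14b}, and the martingale argument of \cite{Ost14a}. Let $\mathcal F_0$ consist of the spaces $(\N,\rho)$ for which there are $a,\alpha>0$, finite sets $R_\sigma$ with $\{0,a\}\subset R_\sigma\subset[0,a]$, and isometric maps $g_\sigma:R_\sigma\to(\N,\rho)$, indexed by the finite binary strings $\sigma$, with the following property. For each $\sigma$ the maps $g_{\sigma0}$ and $g_{\sigma1}$ extend $g_\sigma$, have a common domain $\{0=q_0<s_1<q_1<\dots<s_k<q_k=a\}$, agree at the points $q_i$, and satisfy
\[
\sum_{i=1}^k\rho(g_{\sigma0}(s_i),g_{\sigma1}(s_i))\ge\alpha .
\]
These are Borel conditions on $\rho$ and countably many real and integer parameters. So $\mathcal F_0$ is analytic.

Given a thick family $\Gamma$, start with any $\gamma_\emptyset\in\Gamma$ and $R_\emptyset=\{0,a\}$. Apply Definition \ref{D:Thick} to $\gamma_\sigma$ and $R_\sigma$. Let $\gamma_{\sigma0}=\gamma_\sigma$, let $\gamma_{\sigma1}$ be the new geodesic, and let $R_{\sigma0}=R_{\sigma1}$ consist of all the $q_i$ and $s_i$. The countably infinite set $\bigcup_\sigma\gamma_\sigma(R_\sigma)$ is isometric to a member of $\mathcal F_0$.

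Finally, let $f$ be a noncontracting Lipschitz map from a member of $\mathcal F_0$ into a Banach space $X$. Let $\psi_\sigma:[0,a]\to X$ be the derivative of the piecewise affine interpolation of $f\circ g_\sigma$. The interpolations for $\sigma0$ and $\sigma1$ agree at the $q_i$, so $\|\psi_{\sigma0}-\psi_{\sigma1}\|_{L_1(X)}\ge2\alpha$. Hence one of $\psi_{\sigma0},\psi_{\sigma1}$ is at distance at least $\alpha$ from $\psi_\sigma$. Choosing it at each step, we get a uniformly bounded martingale which diverges in $L_1(X)$. Thus $X$ fails the RNP.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Plane}]
Take any well-founded tree $T$. The measures $\mu_t$ are defined for all $t\in\R$. On the interval $m+J^m$, $m\ge1$, place the translate of the restriction of $\mu_t$ to $J^m$, and use Lebesgue measure on the rest of $\R$. Define the metric on $\R^2$ by costs of paths as before.

Retractions onto rectangles show that this is a length metric which induces the usual topology and is bilipschitz equivalent to the Euclidean metric on compact sets. Consecutive intervals $m+J^m$ are separated by gaps of length at least $\frac14$ on which the density is $1$. So bounded sets for the new metric are bounded in the Euclidean sense. Hence closed balls are compact, and the metric is complete and geodesic. For each $m$ the rectangle $[0,1]\times(m+J^m)$ is isometric to $[0,1]\times J^m\subset M_T$. By Theorem \ref{T:Trees}{\bf (c)}, the plane is nonembeddable.
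\end{proof}

\begin{small}
\begin{thebibliography}{AGPP22}

\bibitem[AGPP22]{AGPP22} R.\,J.~Aliaga, C.~Gartland, C.~Petitjean, A.~Proch\'azka, Purely $1$-unrectifiable metric spaces and locally flat Lipschitz functions, {\it Trans. Amer. Math. Soc.} {\bf 375} (2022); arXiv:2103.09370.

\bibitem[BL00]{BL00} Y.~Benyamini, J.~Lindenstrauss, {\it Geometric Nonlinear Functional Analysis}, Vol.~1, Amer. Math. Soc., 2000.

\bibitem[Bos02]{Bos02} B.~Bossard, A coding of separable Banach spaces. Analytic and coanalytic families of Banach spaces, {\it Fund. Math.} {\bf 172} (2002), 117--152.

\bibitem[BH99]{BH99} M.\,R.~Bridson, A.~Haefliger, {\it Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem[CES26]{CES26} I.~Caama\~no, S.~Eriksson-Bique, E.~Soultanis, Embeddability and rectifiability of Lipschitz differentiability spaces, arXiv:2609.06700.

\bibitem[CK06]{CK06} J.~Cheeger, B.~Kleiner, On the differentiability of Lipschitz maps from metric measure spaces to Banach spaces, in: {\it Inspired by S.\,S.~Chern}, World Scientific, 2006, 129--152.

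\bibitem[CK09]{CK09} J.~Cheeger, B.~Kleiner, Differentiability of Lipschitz maps from metric measure spaces to Banach spaces with the Radon-Nikod\'ym property, {\it Geom. Funct. Anal.} {\bf 19} (2009), 1017--1028.

\bibitem[DFJP74]{DFJP74} W.\,J.~Davis, T.~Figiel, W.\,B.~Johnson, A.~Pe\l czy\'nski, Factoring weakly compact operators, {\it J. Funct. Anal.} {\bf 17} (1974), 311--327.

\bibitem[Gar19]{Gar19} C.~Gartland, Thick families of geodesics and differentiation, arXiv:1904.02315.

\bibitem[Gar20]{Gar20} C.~Gartland, Lipschitz free spaces over locally compact metric spaces, arXiv:2004.11951.

\bibitem[Kec95]{Kec95} A.\,S.~Kechris, {\it Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[Laa02]{Laa02} T.\,J.~Laakso, Plane with $A_\infty$-weighted metric not bilipschitz embeddable to $\R^n$, {\it Bull. London Math. Soc.} {\bf 34} (2002), 667--676.

\bibitem[LN06]{LN06} J.\,R.~Lee, A.~Naor, $L_p$ metrics on the Heisenberg group and the Goemans-Linial conjecture, {\it Proc. 47th IEEE FOCS} (2006), 99--108.

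\bibitem[MS17]{MS17} P.~Motakis, Th.~Schlumprecht, A metric interpretation of reflexivity for Banach spaces, {\it Duke Math. J.} {\bf 166} (2017); arXiv:1604.07271.

\bibitem[Ost14a]{Ost14a} M.\,I.~Ostrovskii, Radon-Nikod\'ym property and thick families of geodesics, {\it J. Math. Anal. Appl.} {\bf 409} (2014); arXiv:1306.5807.

\bibitem[Ost14b]{Ost14b} M.\,I.~Ostrovskii, Metric spaces nonembeddable into Banach spaces with the Radon-Nikod\'ym property and thick families of geodesics, {\it Fund. Math.} {\bf 227} (2014); arXiv:1312.5381.

\bibitem[Pta63]{Pta63} V.~Pt\'ak, A combinatorial lemma on the existence of convex means and its application to weak compactness, {\it Proc. Sympos. Pure Math.} {\bf 7} (1963), 437--450.

\bibitem[Sem96]{Sem96} S.~Semmes, On the nonexistence of bilipschitz parameterizations and geometric problems about $A_\infty$-weights, {\it Rev. Mat. Iberoamericana} {\bf 12} (1996), 337--410.

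\bibitem[TV21]{TV21} S.~Todor\v cevi\'c, Z.~Vidny\'anszky, A complexity problem for Borel graphs, {\it Invent. Math.} {\bf 226} (2021); arXiv:1710.05079.

\end{thebibliography}
\end{small}

\end{document}
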